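\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\iso}{Iso}

\begin{document}

\title{Transitive dual spaces and the isometries of their preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a non-reflexive Banach space whose dual is transitive. Only the first dual can behave in this way: a Banach space with transitive bidual is superreflexive. We also show that every Banach space is $1$-complemented in a space which has only trivial isometries but whose dual is almost transitive.
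\end{abstract}

\maketitle

\section{Introduction}

For a real or complex Banach space $X$, let $\iso(X)$ be the group of its surjective linear isometries. This group is \emph{trivial} if it consists of the unimodular multiples of the identity. At the other end, $X$ is \emph{transitive} if $\iso(X)$ has a single orbit on the unit sphere, and \emph{almost transitive} if it has a dense orbit there. Much of the work on isometry groups originates in Mazur's rotation problem \cite{Banach}, which asks whether separable transitive spaces are Hilbert spaces. See the surveys \cite{BR,Cabello,CFR}, and \cite{FR,Jarosz} for the construction of norms with prescribed isometries.

Taking adjoints identifies $\iso(X)$ with the set of $w^*$-continuous members of $\iso(X^*)$. For many spaces there are no other members \cite{Godefroy}. M.~Mart\'{\i}n \cite{Martin} showed that the difference can be large. He found a real space without non-trivial uniformly continuous one-parameter groups of isometries whose dual has $\ell_2$ as an $L$-summand, and hence has many such groups. P.~Koszmider, M.~Mart\'{\i}n and J.~Mer\'{\i} \cite{KMM} then obtained a space of this kind with $\iso(X)$ trivial. In both papers the new isometries come from a fixed summand of the dual, and the dual is not even almost transitive (see Proposition~\ref{prop:uc}).

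Here we ask whether the gap between the two groups can be wide enough to make the dual transitive. There are two obstacles. First, a transitive dual is strictly convex. This excludes the usual non-reflexive transitive spaces, namely $L_1$-spaces and ultrapowers of non-superreflexive spaces. Second, by James' theorem a non-reflexive space has functionals which do not attain their norm, and no $w^*$-continuous isometry can move a norm-attaining functional onto one of them. We are not aware of any earlier example of a non-reflexive dual space which is transitive, or even almost transitive. Our main results are the following (Example~\ref{ex:transitive}, Theorem~\ref{th:bidual} and Example~\ref{ex:rigid}).

\begin{quote}
{\slshape There is a non-reflexive Banach space $X$ such that $X^*$ is transitive. On the other hand, if $X^{**}$ is transitive, then $X$ is superreflexive.}
\end{quote}

\begin{quote}
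{\slshape Every Banach space is a $1$-complemented subspace of a Banach space $X$ such that $\iso(X)$ is trivial and $X^*$ is almost transitive.}
\end{quote}

All of this holds for both real and complex scalars. The spaces we construct are non-separable, so they do not settle Mazur's problem.

The paper has five sections. Section~2 relates transitivity to $w^*$-continuity and proves the result on biduals. Section~3 builds the transitive dual as an inverse limit of mixed-norm spaces $L_{p_1}(L_{p_2}(\cdots))$ with $p_n\to1$. It draws on the transitivity of some non-separable $L_p$-spaces \cite{Rolewicz}, on the transitivity properties of Bochner spaces \cite{GJK}, and on the infinite products of J.~von~Neumann \cite{vN} and S.~Kakutani \cite{Kakutani}. Section~4 gives a second, independent construction. There we glue copies of a space along lines, an idea that goes back to W.~Lusky \cite{Lusky}, and then change the predual. The examples are deduced in Section~5.

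We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $|A|$ for the cardinality of a set $A$. A \emph{slice} of a bounded convex set is a non-empty intersection of it with an open half-space.

\section{The tool: transitivity and $w^*$-continuity}

The first fact is well known (see \cite{BR,Cabello,Finet}). We include its short proof.

\begin{prop}\label{prop:uc}
An almost transitive space $Z$ whose unit ball has a strongly exposed point is uniformly convex. In particular, this applies to every reflexive almost transitive space.
\end{prop}

\begin{proof}
Let $f\in S_{Z^*}$ strongly expose $z_0\in S_Z$. Given $\eps>0$, take $0<\delta<1$ such that the slice $\{z\in B_Z:\re f(z)>1-\delta\}$ has diameter less than $\eps$. Let $y,z\in B_Z$ have midpoint $m$ with $\|m\|>1-\delta/4$. Some $U\in\iso(Z)$ takes $m/\|m\|$ to within $\delta/4$ of $z_0$, and then $\re f(Um)>1-\delta/2$. Hence $Uy$ and $Uz$ lie in the slice, and $\|y-z\|<\eps$. The last assertion follows because the unit ball of a reflexive space has strongly exposed points.
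\end{proof}

\begin{prop}\label{prop:dual}
Let $X$ be a Banach space with transitive dual. Then $X^*$ is strictly convex. If, moreover, every member of $\iso(X^*)$ is $w^*$-continuous, then $X$ is superreflexive.
\end{prop}

\begin{proof}
By the Krein--Milman theorem one point of $S_{X^*}$ is extreme, and hence all of them are. Under the additional hypothesis, $\iso(X^*)$ preserves norm attainment, so every functional attains its norm. By James' theorem $X$ is reflexive, and Proposition~\ref{prop:uc} applies.
\end{proof}

Thus a non-reflexive transitive dual needs isometries which do not come from the predual. We now show that a transitive bidual has none. We use three known results.
\begin{itemize}
\item The space $\ell_\infty$ has no equivalent smooth norm \cite{Day}.
\item If $X$ does not contain $\ell_1$, then $X^*$ is \emph{strongly regular}: each of its non-empty bounded convex subsets has convex combinations of slices of arbitrarily small diameter \cite[Chapter~VI]{GGMS}.
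\item Every non-empty relatively weakly open subset of a unit ball contains a convex combination of slices of the ball (Bourgain's lemma, \cite[Lemma~II.1]{GGMS}).
\end{itemize}
The second paragraph of the next proof is a standard uniqueness-of-predual argument (compare \cite{Godefroy}).

\begin{theorem}\label{th:bidual}
If $X^{**}$ is transitive, then $X$ is superreflexive.
\end{theorem}

\begin{proof}
We may assume that $X$ is real. By Proposition~\ref{prop:dual}, $X^{**}$ is strictly convex. If a subspace $W$ of $X$ were isomorphic to $\ell_1$, then $W^{**}$ would be strictly convex, so $W^*$ would be a smooth renorming of $\ell_\infty$. Hence $X$ does not contain $\ell_1$, and $Z=X^*$ is strongly regular.

Let $U\in\iso(Z^*)$ and $\eps>0$. Let $D$ be the union of all convex combinations of slices of $B_Z$ with diameter less than $\eps$. The set $D$ is convex. By strong regularity and Bourgain's lemma it meets every slice of $B_Z$, so it is dense in $B_Z$. Each $z\in D$ lies in a convex combination $C$ of $w^*$-slices of $B_{Z^{**}}$ with diameter at most $\eps$. The set $U^*(C)$ is again a convex combination of $w^*$-slices with diameter at most $\eps$, and it meets $Z$ by Goldstine's theorem. Therefore $\operatorname{dist}(U^*z,Z)\leq\eps$. It follows that $U^*(Z)\subset Z$, that is, $U$ is $w^*$-continuous.

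By Proposition~\ref{prop:dual}, $Z$ is superreflexive, and so is $X$.
\end{proof}

\section{The first construction: a transitive dual}

Put $p_n=1+1/n$ and let $q_n=n+1$ be the conjugate exponent. Let $\Omega$ be the disjoint union of uncountably many copies of $(0,1)$, each carrying Lebesgue measure. A union of countably many of these copies is called \emph{small}. Unless stated otherwise, a function on $\Omega^n$ is a Borel function vanishing outside $\Omega_0^n$ for some small $\Omega_0$, and functions which agree almost everywhere are identified. The set $\Omega^0$ is a point. For a function $h$ on $\Omega^n$ we put
$$
(M_nh)(\omega)=\Bigl(\int_\Omega|h(\omega,t)|^{p_n}\,dt\Bigr)^{1/p_n}\quad(\omega\in\Omega^{n-1}),
\qquad \|h\|_n=M_1M_2\cdots M_n|h|.
$$

\begin{definition}
A \emph{frame} is a sequence $e=(e_n)_{n\geq1}$, where $e_n$ is a non-negative function on $\Omega^n$ with $\int e_n(\omega,t)^{q_n}\,dt\leq1$ for almost every $\omega\in\Omega^{n-1}$. We write $\mathcal C$ for the set of all frames, and $H=\ell_2(\mathcal C)$, with unit vectors $\delta_e$ and norm $|\cdot|$.
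\end{definition}

Let $Y_0=H$ and $Y_n=L_{p_1}(\Omega;L_{p_2}(\Omega;\cdots L_{p_n}(\Omega;H)\cdots))$. These spaces are reflexive. An element of $Y_n$ is a family $g=(g_e)_{e\in\mathcal C}$ of functions on $\Omega^n$, countably many of them non-zero, and its norm is $\bigl\||g|\bigr\|_n$. Define $P_n:Y_n\to Y_{n-1}$ by
$$
(P_ng)_e(\omega)=\int_\Omega g_e(\omega,t)\,e_n(\omega,t)\,dt .
$$
H\"older's inequality, followed by Minkowski's inequality (recall that $p_n\leq2$), gives
\begin{equation}\label{eq:contraction}
|P_ng|\leq\Bigl(\sum_e(M_ng_e)^2\Bigr)^{1/2}\leq M_n|g|.
\end{equation}
In particular $\|P_n\|\leq1$. Our space is
$$
Y=\Bigl\{g=(g^n)_{n\geq0}:\ g^n\in Y_n,\ P_ng^n=g^{n-1},\ \|g\|:=\sup_n\|g^n\|<\infty\Bigr\}.
$$
The norms $\|g^n\|$ increase with $n$. Since $Y$ is a $w^*$-closed subspace of the dual of the $\ell_1$-sum of the spaces $Y_n^*$, it is a dual space.

We are going to describe the elements of $Y$ as $H$-valued functions on the space of paths $\Omega^\N$. No single measure on $\Omega^\N$ serves for all of them, so we need the following notion.

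\begin{definition}
A \emph{gauge} is a sequence $N=(N_n)_{n\geq0}$ of non-negative functions on the spaces $\Omega^n$ such that $M_nN_n=N_{n-1}$ for $n\geq1$ and $0<N_0<\infty$. We write $N\leq N'$ if $N_n\leq N_n'$ for all $n$.
\end{definition}

\begin{lemma}\label{lem:gauges}
For every non-zero $g\in Y$ there is a gauge $[g]$ with $[g]_0=\|g\|$ and $|g^n|\leq[g]_n$ for all $n$. Any two gauges are dominated by a third one.
\end{lemma}

\begin{proof}
Suppose that $0\leq h_{n-1}\leq M_nh_n$ for all $n$ and that $0<\sup_n\|h_n\|_n<\infty$. Then $M_{n+1}\cdots M_mh_m$ increases with $m$. By monotone convergence, the limits $N_n$ form a gauge with $N_n\geq h_n$ and $N_0=\sup_n\|h_n\|_n$. For the first assertion take $h_n=|g^n|$ and use \eqref{eq:contraction}. For the second take $h_n=\max\{N'_n,N''_n\}$.
\end{proof}

Fix a gauge $N$. Put $\theta_n=N_n/N_{n-1}$ where $N_{n-1}>0$, and $\theta_n=0$ elsewhere. Then $\theta_n(\omega,\cdot)^{p_n}$ is a probability density for almost every $\omega$ with $N_{n-1}(\omega)>0$. Three objects are attached to $N$:
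\begin{itemize}
\item the frame $e^N=(\theta_n^{p_n-1})_{n\geq1}$;
\item the vector $\widetilde N=(N_n\,\delta_{e^N})_{n\geq0}$, which belongs to $Y$ and has norm $N_0$;
\item the probability $\PP_N$ on $\Omega^\N$ under which the first $n$ coordinates have density $\theta_1^{p_1}\cdots\theta_n^{p_n}$.
\end{itemize}
The last density is positive exactly where $N_n>0$. We write $\E_n$ for the conditional expectation given the first $n$ coordinates. If a bounded function $\psi$ depends only on these coordinates, then
\begin{equation}\label{eq:Mn}
M_n(\psi N_n)=N_{n-1}\bigl(\E_{n-1}|\psi|^{p_n}\bigr)^{1/p_n}\leq N_{n-1}\bigl(\E_{n-1}|\psi|^{2}\bigr)^{1/2}.
\end{equation}
Iterating, we get
\begin{equation}\label{eq:L2}
\|\psi N_n\|_n\leq N_0\,\|\psi\|_{L_2(\PP_N)}.
\end{equation}

For a frame $e$, consider the random variables $r_n^e=e_n/\theta_n^{p_n-1}$. As $(p_n-1)q_n=p_n$, we have $\E_{n-1}(r_n^e)^{q_n}\leq1$, and so $\E_{n-1}(r_n^e)^2\leq1$. If $\phi$ is a bounded $H$-valued function of the first $n$ coordinates, then
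\begin{equation}\label{eq:Pn}
\bigl(P_n(\phi N_n)\bigr)_e=N_{n-1}\,\E_{n-1}[\phi_e\,r_n^e].
\end{equation}
The products $R^e_{n,m}=\prod_{n<j\leq m}r_j^e$, for $m\geq n$, form a non-negative supermartingale with $\E_n(R^e_{n,m})^2\leq1$. They converge almost surely to some $R_n^e$, which satisfies
$$
\E_n(R_n^e)^2\leq1,\qquad R_{n-1}^e=r_n^eR_n^e .
$$
Let $A_e=\bigcup_n\{R_n^e>0\}$. On $A_e$, the $R_n^e$ are eventually the tails of a convergent infinite product. Off $A_e$ they all vanish. Being bounded in $L_2$, they therefore converge to $1_{A_e}$ in $L_1(\PP_N)$.

Let $Y_N$ be the space of those $g\in Y$ for which $|g^n|\leq CN_n$ for some constant $C$ and all $n$. Let $L_N$ be the space of bounded strongly measurable functions $\phi:\Omega^\N\to H$, modulo $\PP_N$-null sets, such that $\phi_e=0$ off $A_e$ for every frame $e$.

\begin{lemma}\label{lem:representation}
For every $g\in Y_N$, the limit $g/N:=\lim_n g^n/N_n$ exists in $L_2(\PP_N;H)$. The map $g\mapsto g/N$ is a linear bijection from $Y_N$ onto $L_N$. Moreover:
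\begin{enumerate}
\item[(a)] if $g,h\in Y_N$ and $|g/N|=|h/N|$ almost surely, then $\|g\|=\|h\|$;
\item[(b)] if $N=[g]$, then $|g/N|=1$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\in L_N$ with $|\phi|\leq C$, and define
\begin{equation}\label{eq:inverse}
\phi_e^n=\E_n[\phi_eR_n^e].
\end{equation}
By the Cauchy--Schwarz inequality, $|\phi^n_e|^2\leq\E_n|\phi_e|^2$, so $|\phi^n|\leq C$. Also $\E_{n-1}[\phi_e^nr_n^e]=\phi_e^{n-1}$. By \eqref{eq:Pn}, the functions $g^n=\phi^nN_n$ define an element $g\in Y_N$. The difference
$$
\phi_e^n-\E_n\phi_e=\E_n\bigl[\phi_e(R_n^e-1_{A_e})\bigr]
$$
tends to zero in $L_1$ and is uniformly bounded. Hence $\phi^n_e\to\phi_e$ in $L_2$ for each $e$. Since $\E|\phi_e^n|^2\leq\E|\phi_e|^2$, we get $\phi^n\to\phi$ in $L_2(\PP_N;H)$.

Conversely, let $g\in Y_N$ and put $\phi^n=g^n/N_n$, so that $|\phi^n|\leq C$. By \eqref{eq:Pn}, $(\phi_e^mR^e_{n,m})_{m\geq n}$ is an $L_2$-bounded martingale for each $n$ and $e$, so it converges almost surely and in $L_1$. It follows that $\phi_e^m$ converges almost surely on $A_e$. Let $\phi_e$ be its limit there, and put $\phi_e=0$ off $A_e$. By Fatou's lemma $|\phi|\leq C$, so $\phi\in L_N$. The limit of the martingale is $\phi_eR_n^e$, which gives \eqref{eq:inverse}. Thus $g$ is the element constructed from $\phi$ in the first paragraph. This proves the first two assertions.

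In the situation of (a), $|g^n|/N_n-|h^n|/N_n\to0$ in $L_2$, and \eqref{eq:L2} gives $\|g^n\|-\|h^n\|\to0$. In (b) we have $|g/N|\leq1$, while \eqref{eq:L2} gives $N_0=\|g\|\leq N_0\|g/N\|_{L_2}$.
\end{proof}

\begin{lemma}\label{lem:change}
Let $N\leq N'$ be gauges. Then $\rho_n=N_n/N_n'$ converges $\PP_{N'}$-almost surely to some $\rho$, and $\PP_N$ is equivalent to the restriction of $\PP_{N'}$ to $\{\rho>0\}$. For every $g\in Y_N$,
$$
g/N'=\rho\,(g/N),
$$
where the right-hand side is understood to be $0$ on $\{\rho=0\}$.
\end{lemma}

\begin{proof}
We work under $\PP_{N'}$. By \eqref{eq:Mn}, applied to $N'$, the sequence $(\rho_n^2)$ is a bounded submartingale, and $\rho_{n-1}=0$ implies $\rho_n=0$. Hence $\rho$ exists, and $\inf_j\rho_j>0$ on $\{\rho>0\}$. On the first $n$ coordinates, the density of $\PP_N$ with respect to $\PP_{N'}$ is
$$
D_n=\prod_{j=1}^n\Bigl(\frac{\rho_j}{\rho_{j-1}}\Bigr)^{p_j}
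=\rho_0^{-2}\,\rho_n^{p_n}\prod_{j=1}^{n-1}\rho_j^{\,p_j-p_{j+1}},
$$
with $D_n=0$ where $\rho_n=0$. The exponents of $\rho_1,\dots,\rho_n$ are positive and add up to $p_1=2$. Therefore
$$
\bigl(\inf\nolimits_j\rho_j\bigr)^2\leq D_n\leq\rho_0^{-2}\rho_n .
$$
So $(D_n)$ is a bounded martingale whose limit is positive exactly on $\{\rho>0\}$. This proves the equivalence of the measures. The formula follows by letting $n\to\infty$ in $g^n/N_n'=\rho_n\,g^n/N_n$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{th:transitive}
The dual space $Y$ is transitive.
\end{theorem}

\begin{proof}
\emph{Step 1. If $f\in S_Y$ and $N=[f]$, there is $U\in\iso(Y)$ with $Uf=\widetilde N$.}

For $a,b\in H$ with $|a|=|b|$, let $W_{a,b}$ be the identity of $H$ if $a=b$. Otherwise let
$$
W_{a,b}\,\xi=\xi-\frac{\langle\xi,a-b\rangle}{\langle a,a-b\rangle}\,(a-b)\qquad(\xi\in H).
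$$
Since $|a-b|^2=2\re\langle a,a-b\rangle$, this is a unitary operator. It maps $a$ to $b$, its inverse is $W_{b,a}$, and $W_{ta,tb}=W_{a,b}$ for $t>0$.

We have $|f/N|=|\widetilde N/N|=1$ by Lemma~\ref{lem:representation}(b). By Lemma~\ref{lem:change}, $|f/N'|=|\widetilde N/N'|$ for every gauge $N'\geq N$. Given $g\in Y$, use Lemma~\ref{lem:gauges} to choose $N'\geq N$ with $g\in Y_{N'}$, and define $Ug\in Y_{N'}$ by the pointwise formula
$$
(Ug)/N'=W_{f/N',\,\widetilde N/N'}\,(g/N').
$$
The right-hand side is bounded, and it differs from $g/N'$ by a scalar function times $(f-\widetilde N)/N'$. So it belongs to $L_{N'}$, and $Ug$ exists by Lemma~\ref{lem:representation}.

If $N'$ is replaced by a larger gauge, then by Lemma~\ref{lem:change} all the functions in the formula are multiplied by the same non-negative factor. Since any two gauges are dominated by a third, $Ug$ does not depend on $N'$, and $U$ is linear. It is isometric by Lemma~\ref{lem:representation}(a), and $Uf=\widetilde N$. Exchanging the roles of $f$ and $\widetilde N$ in the formula gives the inverse of $U$.

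\medskip
\emph{Step 2. Let $N$ be a gauge with $N_0=1$, and let $\Omega_0$ be a small set such that each $N_n$ vanishes outside $\Omega_0^n$. Let $I$ be a copy of $(0,1)$ in $\Omega$ disjoint from $\Omega_0$, and let $N^I$ be the gauge $(1_{I^n})_{n\geq0}$. Then there is $V\in\iso(Y)$ with $V\widetilde N=\widetilde{N^I}$.}

Identify $\Omega_0$ with a union of intervals of the real line. For $\omega\in\Omega^{n-1}$ with $N_{n-1}(\omega)>0$, put $B_\omega=\{t:\theta_n(\omega,t)>0\}$. The distribution function
$$
t\longmapsto\int_{s<t}\theta_n(\omega,s)^{p_n}\,ds
$$
is an isomorphism, modulo null sets, from $(B_\omega,\theta_n^{p_n}dt)$ onto $I$. Its inverse is the quantile function. Let $\sigma_\omega$ be the involution of $\Omega$ which is given by these two maps on $B_\omega$ and on $I$, and which is the identity elsewhere. If $N_{n-1}(\omega)=0$, let $\sigma_\omega$ be the identity.

The map $(\omega,t)\mapsto\sigma_\omega t$ is Borel. Each $\sigma_\omega$ has a positive Jacobian $J_n(\omega,t)$, in the sense that
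$$
\int h(\sigma_\omega t)\,J_n(\omega,t)\,dt=\int h(t)\,dt .
$$
It equals $\theta_n(\omega,t)^{p_n}$ on $B_\omega$, $\theta_n(\omega,\sigma_\omega t)^{-p_n}$ on $I$, and $1$ wherever $\sigma_\omega$ was defined to be the identity.

Define $\tau_n(\omega,t)=(\tau_{n-1}\omega,\sigma_\omega t)$, starting from the identity $\tau_0$. By Fubini's theorem, $\tau_n$ is a non-singular automorphism of $\Omega^n$ modulo null sets. Put $w_n=\prod_{j\leq n}J_j^{1/p_j}$. For a function $h$ on $\Omega^n$ and a frame $e$, set
$$
V_nh=(h/w_n)\circ\tau_n^{-1},\qquad e_n'=\bigl(e_nJ_n^{-1/q_n}\bigr)\circ\tau_n^{-1}.
$$
A change of variables in the last coordinate shows that $e\mapsto e'$ is a bijection of $\mathcal C$, that $M_nV_n=V_{n-1}M_n$, and that
$$
\int(V_nh)(\cdot,t)\,e_n'(\cdot,t)\,dt=V_{n-1}\Bigl(\int h(\cdot,t)\,e_n(\cdot,t)\,dt\Bigr).
$$
Consequently, the formula $(Vg)^n_{e'}=V_ng^n_e$ defines a surjective isometry $V$ of $Y$.

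The map $\tau_n$ takes $\{N_n>0\}$ onto $I^n$. On the former set we have $J_n=\theta_n^{p_n}$ and $w_n=\theta_1\cdots\theta_n=N_n$. Hence $V_nN_n=1_{I^n}$ and $(e^N)'=e^{N^I}$, which means that $V\widetilde N=\widetilde{N^I}$.

\medskip
Finally, let $f_1,f_2\in S_Y$. As $\Omega$ consists of uncountably many intervals, the same $I$ can be used in Step~2 for $[f_1]$ and for $[f_2]$. So $f_1$ and $f_2$ both lie in the orbit of $\widetilde{N^I}$.
\end{proof}

\section{The second construction: preduals with trivial isometries}

We first produce almost transitive duals by means of $w^*$-continuous isometries. We then change the predual so that no non-trivial isometry remains $w^*$-continuous. The following property makes this change possible.

\begin{definition}
An isometric copy of $c_0(\Gamma)$ in a Banach space $Z$ is \emph{asymptotically orthogonal} if for every $z\in B_Z$ and $\delta>0$ there is a finite set $F\subset\Gamma$ such that $\|z+h\|\leq1+\delta$ for all $h\in B_{c_0(\Gamma\setminus F)}$.
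\end{definition}

It is enough to check this condition for $z$ in a dense subset of $B_Z$.

\begin{lemma}\label{lem:step}
Let $Z$ be a non-zero Banach space and $0<\eps<1$. There are a Banach space $\widehat Z$, an isometric embedding $j:Z\to\widehat Z$ and a contraction $r:\widehat Z\to Z$, with $rj=\Id$, which have the following properties.
\begin{enumerate}
\item[(a)] Each $U\in\iso(Z)$ has an extension $\widehat U\in\iso(\widehat Z)$ with $\widehat Uj=jU$ and $r\widehat U=Ur$.
\item[(b)] If $w,w'\in S_{Z^*}$ attain their norms, then $\|w'rL-wr\|\leq\eps$ for some $L\in\iso(\widehat Z)$.
\item[(c)] If $y\in\widehat Z^*$ does not vanish on $\ker r$, then $\|yj\|<\|y\|$.
\item[(d)] $\ker r$ is isomorphic to a $c_0$-sum of at most $|Z|\cdot|Z^*|$ copies of $Z$.
\item[(e)] If $c_0(\Gamma)$ is asymptotically orthogonal in $Z$, then $j(c_0(\Gamma))$ is asymptotically orthogonal in $\widehat Z$.
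\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi=\{(x,w)\in S_Z\times S_{Z^*}:w(x)=1\}$, and let $G$ be the free group on $\Pi\times\Pi$. For a generator $s=((x,w),(x',w'))$, write $(x_s,w_s)=(x,w)$ and $(x_{s^{-1}},w_{s^{-1}})=(x',w')$. From now on $s$ runs over the generators and their inverses. For a bounded function $z:G\to Z$ put
$$
\|z\|=\max\Bigl\{\sup_g\|z(g)\|,\ \eps^{-1}\sup_{g,s}\bigl|w_s(z(g))-w_{s^{-1}}(z(gs))\bigr|\Bigr\}.
$$
Orient the Cayley tree of $G$ away from $1$. Define $\Delta z(1)=z(1)$ and, for each oriented edge $(g,gs)$,
$$
\Delta z(gs)=z(gs)-(1-\eps/2)\,w_s(z(g))\,x_{s^{-1}}.
$$
Summing a geometric series along paths, we see that $\Delta$ is an isomorphism of $\ell_\infty(G,Z)$ onto itself. Let $\widehat Z=\Delta^{-1}(c_0(G,Z))$, with the above norm. Let $rz=z(1)$, and let $jx$ be the function $z$ with $z(1)=x$ and $\Delta z(g)=0$ for $g\neq1$.

If $\Delta z(gs)=0$ on an oriented edge $(g,gs)$, then
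\begin{equation}\label{eq:settled}
\|z(gs)\|\leq(1-\tfrac\eps2)\|z(g)\|,\qquad
\eps^{-1}\bigl|w_s(z(g))-w_{s^{-1}}(z(gs))\bigr|\leq\tfrac12\|z(g)\|.
\end{equation}
This shows that $j$ is isometric. Property (d) is immediate from the definition of $\widehat Z$.

(a). The map $(x,w)\mapsto(Ux,wU^{-1})$ permutes $\Pi$, so it induces an automorphism $u$ of $G$. Put $(\widehat Uz)(u(g))=U(z(g))$.

(b). Take a generator $s$ with $w_s=w$ and $w_{s^{-1}}=w'$, and put $(Lz)(g)=z(sg)$. Left translations preserve the norm and reverse the orientation of only finitely many edges, so $L\in\iso(\widehat Z)$. Moreover, $|w'(z(s))-w(z(1))|\leq\eps\|z\|$.

(c). Choose $h\in\ker r$ with $\|h\|\leq\eps/2$ and $\re y(h)>0$. By \eqref{eq:settled}, $\|jx+h\|\leq1$ for all $x\in B_Z$. Hence $\|y\|\geq\|yj\|+\re y(h)$.

(e). Let $z\in B_{\widehat Z}$ be such that $\Delta z$ is supported on a finite subtree containing $1$, and let $h\in B_{c_0(\Gamma\setminus F)}$. By \eqref{eq:settled}, the norm of $z+jh$ can be computed on the vertices and edges of that subtree. The term at the vertex $1$ is $\|z(1)+h\|$, which is controlled by the hypothesis. In each of the other finitely many terms, $jh$ contributes at most $|w_s(h)|$, where $s$ is one of finitely many fixed letters. These numbers are uniformly small for large $F$, because $w_s$ restricts to an element of $\ell_1(\Gamma)$.
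\end{proof}

For the rest of the section we fix a Banach space $E$ and an infinite cardinal $\mu$ not smaller than its density character. We put $\kappa=\mu^{++}$ and take a set $\Gamma$ with $|\Gamma|=2^\kappa$. Note that $|\Gamma|^\mu=|\Gamma|$.

\begin{theorem}\label{th:almost}
There is a Banach space $Z$, containing $E\oplus_\infty c_0(\Gamma)$ as a $1$-complemented subspace, with the following properties.
\begin{enumerate}
\item[$(i)$] $Z^*$ is almost transitive.
\item[$(ii)$] $c_0(\Gamma)$ is asymptotically orthogonal in $Z$.
\item[$(iii)$] $Z$ has a linearly dense subset $D$, with $|D|\leq|\Gamma|$, such that every functional on $Z$ is non-zero on at most $\mu$ elements of $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z_0=E\oplus_\infty c_0(\Gamma)$. For $\alpha<\omega_1$ let $Z_{\alpha+1}=\widehat{Z_\alpha}$, where Lemma~\ref{lem:step} is applied with $\eps_\alpha=1/(n+2)$ if $\alpha=\lambda+n$, with $n$ finite and $\lambda$ zero or a limit ordinal. We identify $Z_\alpha$ with its image under $j$. At limit ordinals we take the completion of the union. Put $Z=Z_{\omega_1}$.

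The maps $r$ yield norm-one projections $r_\alpha:Z\to Z_\alpha$ with $r_\alpha r_\beta=r_\alpha$ for $\alpha\leq\beta$. By (a) and transfinite induction, every member of $\iso(Z_\alpha)$ extends to a member of $\iso(Z)$ which commutes with $r_\alpha$. Property $(ii)$ follows from (e) in the same way.

Let $y\in Z^*$. The function $\beta\mapsto\|y|_{Z_\beta}\|$ is non-decreasing on $\omega_1$, so it is constant from some $\alpha$ on. By (c), $y=yr_\beta$ on $Z_{\beta+1}$ for every $\beta\geq\alpha$. By induction we obtain
\begin{equation}\label{eq:bounded}
y=yr_\alpha\qquad\text{for all sufficiently large }\alpha<\omega_1 .
\end{equation}

Now let $y,y'\in S_{Z^*}$ and $\eps>0$. Take $\alpha$ such that $\eps_\alpha<\eps$ and \eqref{eq:bounded} holds for both functionals. By the Bishop--Phelps theorem, their restrictions to $Z_\alpha$ are within $\eps$ of norm-attaining functionals $w,w'\in S_{Z_\alpha^*}$. Extending to $Z$ the isometry given by (b), we find $L\in\iso(Z)$ with $\|y'L-y\|\leq3\eps$. This proves $(i)$.

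For $(iii)$, we construct increasing sets $D_\alpha\subset Z_\alpha$ with the stated properties. The choice of $D_0$ is clear. If $D_\alpha$ is given, then $|Z_\alpha|$ and $|Z_\alpha^*|$ are at most $|\Gamma|^\mu=|\Gamma|$. We form $D_{\alpha+1}$ by adding a copy of $D_\alpha$ in each summand of the $c_0$-sum in (d). This works because a functional on a $c_0$-sum vanishes on all but countably many summands. At limit ordinals we take unions. Finally, let $D=\bigcup_{\alpha<\omega_1}D_\alpha$. A functional satisfying $y=yr_\alpha$ vanishes on $D\setminus D_\alpha$, so $(iii)$ follows from \eqref{eq:bounded}.
\end{proof}

For the change of predual we need two more known results. By a theorem of K.~Jarosz \cite{Jarosz}, every real or complex Banach space has an equivalent norm with trivial isometry group. By the Dixmier--Ng theorem \cite{Ng}, if the unit ball of a Banach space is compact in a Hausdorff locally convex topology, then the space is isometrically a dual, and its $w^*$-topology agrees with the given one on the ball.

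\begin{theorem}\label{th:predual}
Let $Z$ be a Banach space which contains $E\oplus_\infty c_0(\Gamma)$ as a $1$-complemented subspace and satisfies $(ii)$ and $(iii)$ of Theorem~\ref{th:almost}. Then $Z^*$ has an isometric predual $X$ such that $\iso(X)$ is trivial and $E$ is isometric to a $1$-complemented subspace of $X$.
\end{theorem}

\begin{proof}
Write $Y=Z^*$. In this proof, $w^*$ always refers to the predual $Z$. The given projection identifies $E^*\oplus_1\ell_1(\Gamma)$ with a subspace of $Y$. Let $Q$ be the corresponding $w^*$-continuous norm-one projection of $Y$ onto $\ell_1(\Gamma)$. If a net $(y_i)$ in $B_Y$ is $w^*$-convergent to $y$, then
\begin{equation}\label{eq:gain}
\|y\|+\limsup_i\|Q(y_i-y)\|\leq1 .
\end{equation}
Indeed, given $z\in B_Z$ and $\delta>0$, take $F$ as in the definition of asymptotic orthogonality, and so large that $\|1_{\Gamma\setminus F}Qy\|<\delta$. Then $\re y_i(z)+\|1_{\Gamma\setminus F}Qy_i\|\leq1+\delta$, and $1_FQ(y_i-y)\to0$ in norm. This gives \eqref{eq:gain}.

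\medskip
\emph{Step 1. The new topology.} Let $K\subset\frac12B_Y$ be the closed unit ball of an equivalent norm on $Y$ with trivial isometry group. By $(iii)$ we have $|K|=|Y|=|\Gamma|$, so we may identify $\Gamma$ with $K\times[0,\kappa)$. Give $K$ the discrete topology and $[0,\kappa)$ the order topology. Then $\Gamma$ is a scattered locally compact space, and $C_0(\Gamma)^*=\ell_1(\Gamma)$.

Let $u_{k,\xi}$ be the unit vectors of $\ell_1(\Gamma)$, and define $A:\ell_1(\Gamma)\to Y$ by $Au_{k,\xi}=k$. As $\|A\|\leq\frac12$, the operator $T=\Id-AQ$ is invertible. Let $\sigma$ be the topology on $Y=\ker Q\oplus\ell_1(\Gamma)$ which is the product of $w^*$ and $\sigma(\ell_1(\Gamma),C_0(\Gamma))$. Let $\tau$ be the image of $\sigma$ under $T$. It is a Hausdorff locally convex topology in which bounded sets have compact bounded closures. On $\ker Q$ it agrees with $w^*$.

\medskip
\emph{Step 2. $B_Y$ is $\tau$-compact.} Let $c$ be the supremum of the norm on the $\tau$-closure of $B_Y$, and put $c'=\max\{1,c/2\}$. All limits in this step are taken along an ultrafilter.

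We claim that a bounded family $(\nu_i)$ in $\ell_1(\Gamma)$ satisfies
$$
\|\tau\text{-}\lim\nu_i\|\leq c'\lim\|\nu_i\|.
$$
Let $\nu$ be its $\sigma$-limit, and let $C\subset\Gamma$ be a finite union of sets of the form $\{k\}\times[0,\xi]$. Then $1_C\nu_i\to1_C\nu$ in $\sigma$, and $A1_C\nu_i\to A1_C\nu$ in norm. Hence $1_C\nu_i=T1_C\nu_i+A1_C\nu_i$ converges in $\tau$ to $1_C\nu$, and $\|1_C\nu\|\leq\lim\|1_C\nu_i\|$. The remainders $\nu_i'=1_{\Gamma\setminus C}\,\nu_i$ satisfy $\nu_i'=T\nu_i'+A\nu_i'$. So their $\tau$-limit has norm at most
$$
\|T1_{\Gamma\setminus C}\,\nu\|+\frac c2\lim\|\nu_i'\|.
$$
The first term can be made arbitrarily small by the choice of $C$, and the claim follows.

Now let $y_i\in B_Y$ have $w^*$-limit $y$, and write
$$
y_i=\bigl[(\Id-Q)y_i+Qy\bigr]+Q(y_i-y).
$$
The bracket converges to $y$ in $\tau$. By the claim and \eqref{eq:gain}, the $\tau$-limit of $y_i$ has norm at most $c'$. Thus $c\leq\max\{1,c/2\}$, and so $c\leq1$.

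Let $X$ be the predual of $Y$ which the Dixmier--Ng theorem associates with $\tau$.

\medskip
\emph{Step 3. $K$ can be recovered from $\tau$ and the norm.} We prove that $K$ is the set of all end points $p(\kappa)$ of $\tau$-continuous maps $p:[0,\kappa]\to B_Y$ such that $\|p(\xi)-p(\eta)\|=2$ whenever $\xi<\eta<\kappa$.

For $k\in K$, the map given by $p(\xi)=u_{k,\xi}=Tu_{k,\xi}+k$ and $p(\kappa)=k$ has these properties.

Conversely, let $p$ be such a map. Then $v=T^{-1}p$ is $\sigma$-continuous. Consider the following scalar functions on $[0,\kappa)$:
$$
\xi\longmapsto\bigl((\Id-Q)v(\xi)\bigr)(z)\quad(z\in D),\qquad
\xi\longmapsto\sum_{\eta<\kappa}\bigl(Qv(\xi)\bigr)(k,\eta)\quad(k\in K).
$$
They are all continuous. For the second family, note that $\kappa$ is regular, so the supports of the $Qv(\xi)$ with $\xi\leq\xi_0$ lie in a single set $K\times[0,\eta_0]$. At each point, at most $\mu$ of these functions are non-zero.

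Each function $f$ in these families is equal to a constant $c_f$ from some point $\xi_f<\kappa$ on. At most $\mu$ of the $c_f$ are non-zero, since otherwise $\mu^+$ of the functions would be non-zero at a single point below $\kappa=\mu^{++}$. Let $\xi_0$ exceed $\xi_f$ for all $f$ with $c_f\neq0$. Let $S$ be the set of limit ordinals $\delta\in(\xi_0,\kappa)$ such that $\xi_f<\delta$ for every $f$ which is non-zero somewhere below $\delta$. The usual closure argument shows that $S$ is unbounded in $\kappa$. For $\delta\in S$ we have $f(\delta)=c_f$ for every $f$. Indeed, either $\xi_f<\delta$, or else $c_f=0$ and $f$ vanishes below $\delta$, and hence at $\delta$.

Consequently, $(\Id-Q)v$ and $AQv$ are constant on $S$. Since $p=(\Id-Q)v-AQv+Qv$, we can write
$$
p(\delta)=y_0+\nu_\delta\qquad(\delta\in S),
$$
where $y_0\in\ker Q$ is fixed, $\nu_\delta=Qp(\delta)$, and $k_0=A\nu_\delta$ does not depend on $\delta$. As $K$ is closed and absolutely convex and $\|\nu_\delta\|\leq1$, we have $k_0\in K$.

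The vectors $\nu_\delta$ lie in the unit ball of $\ell_1(\Gamma)$ and are at mutual distance $2$. So they have norm one, and each point of $\Gamma$ belongs to the supports of at most two of them. Therefore $\nu_\delta$ eventually vanishes on any given set of cardinality less than $\kappa$. It follows that $\nu_\delta\to0$, both in $w^*$ and in $\sigma$, as $\delta\to\kappa$ in $S$. By \eqref{eq:gain}, $\|y_0\|+1\leq1$, so $y_0=0$. Hence $p(\delta)=T\nu_\delta+k_0$ converges to $k_0$ in $\tau$, and $p(\kappa)=k_0\in K$.

\medskip
\emph{Step 4. Conclusion.} If $U\in\iso(X)$, then $U^*$ is an isometry and a $\tau$-homeomorphism of $B_Y$. By Step~3, $U^*(K)=K$. By the choice of $K$, the operator $U^*$ is a unimodular multiple of the identity, and so is $U$.

It remains to embed $E$. Regard $x\in E$ as a functional on $Y$. It vanishes on $\ell_1(\Gamma)$, so it is $\sigma$-continuous, and $x'=xT^{-1}$ belongs to $X$. From $x'=x+x'AQ$ and $\|y|_E\|+\|Qy\|\leq\|y\|$ we obtain $\|x'\|\leq\max\{\|x\|,\|x'\|/2\}$. Hence $\|x'\|\leq\|x\|$. On the other hand, the inclusion of $E^*$ in $\ker Q$ is continuous from $\sigma(E^*,E)$ to $\tau$. So it is the adjoint of a contraction $X\to E$, and this contraction sends $x'$ to $x$. Therefore $x\mapsto x'$ is an isometry onto a $1$-complemented subspace of $X$.
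\end{proof}

\section{The examples}

We begin with the transitive dual announced in the introduction.

\begin{example}\label{ex:transitive}
{\slshape There is a real or complex non-reflexive Banach space $X$ such that $X^*$ is transitive.}
\end{example}

\begin{proof}
Let $X$ be a predual of the space $Y$ of Section~3. Its dual is transitive by Theorem~\ref{th:transitive}.

Fix a copy $I$ of $(0,1)$ in $\Omega$ and the frame $e=(1_{I^m})_{m\geq1}$. For $h\in L_{p_n}(I)$ put
$$
g^m(\omega)=h(\omega_n)\,1_{I^m}(\omega)\,\delta_e\quad(m\geq n),\qquad
g^m=\Bigl(\int_Ih\Bigr)1_{I^m}\,\delta_e\quad(m<n).
$$
Then $g\in Y$ and $\|g\|=\|h\|_{p_n}$. So $Y$ contains $L_{p_n}$ isometrically for every $n$. Since $p_n\to1$, the space $Y$ is not uniformly convex. By Proposition~\ref{prop:uc}, it is not reflexive.
\end{proof}

In this example the norm of $X^*$ cannot tell the norm-attaining functionals from the others: they all lie in one orbit, although both kinds occur. Together with Theorem~\ref{th:bidual}, the example determines the effect of transitivity at every order of duality. \emph{Transitivity of the $n$-th dual of $X$ forces $X$ to be reflexive if and only if $n\geq2$.}

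The second example combines the smallest possible group on the space with a dense orbit on the dual sphere.

\begin{example}\label{ex:rigid}
{\slshape For every real or complex Banach space $E$ there is a Banach space $X$, containing $E$ as a $1$-complemented subspace, such that $\iso(X)$ is trivial and $X^*$ is almost transitive.}
\end{example}

\begin{proof}
Apply Theorem~\ref{th:predual} to the space $Z$ given by Theorem~\ref{th:almost}.
\end{proof}

\begin{remarks}$ $
\begin{enumerate}
\item[(a)] Taking $E=F^*$ in Example~\ref{ex:rigid}, we see that {\slshape every Banach space $F$ embeds isometrically into an almost transitive dual space}. By Proposition~\ref{prop:dual}, ``almost transitive'' cannot be replaced by ``transitive'', either here or in Example~\ref{ex:rigid} for general $E$.
\item[(b)] The extension $U\mapsto\widehat U$ in Lemma~\ref{lem:step} is a group homomorphism. Hence, in Example~\ref{ex:rigid}, $\iso(X^*)$ contains a subgroup isomorphic to $\iso(E)$. For $E=\ell_2$ we get a space with trivial isometries whose dual group contains a copy of $\iso(\ell_2)$, as in \cite{KMM}, and now acts almost transitively as well.
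\item[(c)] We do not know whether a space of dimension greater than one can have both a trivial isometry group and a transitive dual. Nor do we know whether the space $X$ in Example~\ref{ex:transitive} can be separable, or whether a non-reflexive bidual can be almost transitive.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{Banach} S.~Banach, \emph{Th\'eorie des op\'erations lin\'eaires}, Monografie Matematyczne 1, Warszawa, 1932.

\bibitem{BR} J.~Becerra Guerrero and A.~Rodr\'{\i}guez-Palacios, Transitivity of the norm on Banach spaces, \emph{Extracta Math.} \textbf{17} (2002), 1--58.

\bibitem{Cabello} F.~Cabello S\'anchez, Regards sur le probl\`eme des rotations de Mazur, \emph{Extracta Math.} \textbf{12} (1997), 97--116.

\bibitem{CFR} F.~Cabello S\'anchez, V.~Ferenczi and B.~Randrianantoanina, On Mazur rotations problem and its multidimensional versions, \emph{S\~ao Paulo J. Math. Sci.} \textbf{16} (2022), 406--458.

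\bibitem{Day} M.~M.~Day, Strict convexity and smoothness of normed spaces, \emph{Trans. Amer. Math. Soc.} \textbf{78} (1955), 516--528.

\bibitem{FR} V.~Ferenczi and C.~Rosendal, Displaying Polish groups on separable Banach spaces, arXiv:1110.2970.

\bibitem{Finet} C.~Finet, Uniform convexity properties of norms on a super-reflexive Banach space, \emph{Israel J. Math.} \textbf{53} (1986), 81--92.

\bibitem{GGMS} N.~Ghoussoub, G.~Godefroy, B.~Maurey and W.~Schachermayer, Some topological and geometrical structures in Banach spaces, \emph{Mem. Amer. Math. Soc.} \textbf{70} (1987), no.~378.

\bibitem{Godefroy} G.~Godefroy, Existence and uniqueness of isometric preduals: a survey, \emph{Contemp. Math.} \textbf{85} (1989), 131--193.

\bibitem{GJK} P.~Greim, J.~E.~Jamison and A.~Kami\'nska, Almost transitivity of some function spaces, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{116} (1994), 475--488.

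\bibitem{Jarosz} K.~Jarosz, Any Banach space has an equivalent norm with trivial isometries, \emph{Israel J. Math.} \textbf{64} (1988), 49--56.

\bibitem{Kakutani} S.~Kakutani, On equivalence of infinite product measures, \emph{Ann. of Math.} \textbf{49} (1948), 214--224.

\bibitem{KMM} P.~Koszmider, M.~Mart\'{\i}n and J.~Mer\'{\i}, Isometries on extremely non-complex Banach spaces, \emph{J. Inst. Math. Jussieu} \textbf{10} (2011), 325--348; arXiv:0901.1512.

\bibitem{Lusky} W.~Lusky, A note on rotations in separable Banach spaces, \emph{Studia Math.} \textbf{65} (1979), 239--242.

\bibitem{Martin} M.~Mart\'{\i}n, The group of isometries of a Banach space and duality, \emph{J. Funct. Anal.} \textbf{255} (2008), 2966--2976; arXiv:0809.3644.

\bibitem{vN} J.~von~Neumann, On infinite direct products, \emph{Compositio Math.} \textbf{6} (1939), 1--77.

\bibitem{Ng} K.-F.~Ng, On a theorem of Dixmier, \emph{Math. Scand.} \textbf{29} (1971), 279--280.

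\bibitem{Rolewicz} S.~Rolewicz, \emph{Metric Linear Spaces}, second edition, Reidel, Dordrecht, 1985.

\end{thebibliography}

\end{document}
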